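\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mlls}{\mathcal{N}^{mlls}}

\title{Reconstructing Stack-Free Networks from\\ Reticulate-Edge-Deleted Subnetworks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A maximum lower-level subnetwork (MLLS) of a level-$k$ phylogenetic network arises by deleting one valid reticulation edge in each biconnected component with $k$ reticulations. Murakami, van Iersel, Janssen, Jones and Moulton proved that binary tree-child networks of level at least~2 are encoded by their MLLSs, and conjectured that this extends to valid networks. We prove their conjecture for every level $k\geq2$, as a consequence of a theorem on the larger class of stack-free networks. A stack-free network of level at least~3 is determined by its MLLSs among \emph{all} binary networks, and at level~2 we characterize the exceptions. The reconstruction takes polynomial time. The hypothesis on stacks cannot be dropped: at every level $k\geq 2$ there are two non-isomorphic orchard networks with the same MLLSs.
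\end{abstract}

\section{Introduction}

Phylogenetic networks describe evolutionary histories in which lineages merge as well as split. One way to infer a complicated network is to assemble it from simpler ones. This can succeed only if the simpler networks \emph{encode} the original, meaning that no other network gives rise to the same collection. Encoding may fail even for very rich collections. For example, a network need not be determined by the subnetworks it induces on all proper subsets of its leaves~\cite{HIMW}.

Murakami et al.~\cite{MIJJM} proposed building blocks that keep every leaf but have fewer reticulations. They call a reticulation edge \emph{valid} if, after deleting it, nothing needs cleaning up beyond suppressing its two ends. A \emph{maximum lower-level subnetwork} (MLLS) of a level-$k$ network results from deleting one valid edge in each level-$k$ blob. Their main theorem says that, for $k\geq2$, binary level-$k$ tree-child networks with the same MLLSs are isomorphic. They conjectured an extension to \emph{valid networks}, in which all reticulation edges are valid. Their own examples of level~1 and girth at most~4 must be excluded, so the open range is $k\geq2$. They also identified an obstacle. A lowest tree node may have two reticulation children, and then an edge deleted from it can be put back in two different places.

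In this paper we prove the conjecture in this range (Corollary~\ref{cor:valid}), and strengthen it in two ways. First, we assume only that the network is \emph{stack-free}~\cite{SS}, that is, no reticulation is a parent of a reticulation. All tree-child networks and all valid networks are stack-free. Second, we assume nothing about the competing binary network. A stack-free network of level at least~3 is the only binary network with its set of MLLSs. At level~2 this holds if and only if the network has no level-1 blob and no level-2 blob with exactly two outgoing edges (Theorem~\ref{thm:main}). The obstacle above is overcome by a symmetry argument. If two reconstructions survived, a certain rooted graph would have an automorphism that permutes three nodes cyclically, and this is impossible when each node has at most two children.

In related work, van Iersel and Moulton~\cite{IM} studied the reconstruction of unrooted networks from leaf-deleted subnetworks, and Erd\H{o}s et al.~\cite{EIJ} showed that it fails in general. Semple and Toft~\cite{ST} proved that orchard networks~\cite{ESS,JM}, another generalization of tree-child networks, are encoded by their trinets. We show that they are not encoded by their MLLSs at any level $k\geq2$ (Theorem~\ref{thm:orchard}). To our knowledge, the theorem of~\cite{MIJJM} was the strongest earlier result on MLLSs. We follow its plan of first locating the blobs and then examining a pair of leaves.

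Section~\ref{sec:prelim} contains definitions and basic facts. Section~\ref{sec:blobs} reduces the problem to a single blob, and Section~\ref{sec:pairs} shows that the shape around a lowest tree node can be recognized. The main results are proved in Section~\ref{sec:main} and made algorithmic in Section~\ref{sec:alg}. The last section discusses what remains open.

\section{Preliminaries and Definitions}\label{sec:prelim}

\begin{definition}
A \emph{network} on a non-empty finite set $X$ is a directed acyclic graph without parallel edges that has one \emph{root} (indegree~0, outdegree~1), and whose other nodes are \emph{tree nodes} (indegree~1, outdegree~2), \emph{reticulations} (indegree~2, outdegree~1) and \emph{leaves} (indegree~1, outdegree~0). The leaves are identified with the elements of $X$.
\end{definition}

Thus all networks are binary. Isomorphisms of networks fix the leaves. Sets of networks are taken up to isomorphism and without multiplicities. We write $v^-$ for the parent of a tree node~$v$.

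An edge entering a reticulation is a \emph{link} if its tail is a tree node, and a \emph{stack edge} if its tail is a reticulation. A network is \emph{stack-free} if it has no stack edge. Let $e=(u,r)$ be a link of $N$. Let $u^+$ be the other child of $u$, let $r^-$ be the other parent of $r$, and let $r^+$ be the child of $r$. Then $N-e$ is obtained by deleting $e$ and suppressing its ends, that is, by removing $u$ and $r$ and adding the edges $(u^-,u^+)$ and $(r^-,r^+)$. Conversely, $N$ arises from $N-e$ by subdividing two distinct edges and joining the new nodes.

\begin{definition}
A link $e$ is \emph{valid} if $N-e$ has no parallel edges. In that case $N-e$ is a \emph{card} of $N$. The set of cards is denoted by $\cD(N)$. A network is \emph{valid} if every edge entering a reticulation is a valid link.
\end{definition}

This agrees with~\cite{MIJJM}, where a stack edge is never valid because deleting it leaves its tail without a child.

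The \emph{blobs} of $N$ are the components, other than the root and the leaves, that remain after all cut-edges are deleted. Each blob has exactly one incoming edge, and each edge entering a reticulation lies inside a blob. The \emph{level} of a blob is its number of reticulations, and the level of $N$ is the largest level of a blob. Blobs attaining this maximum are \emph{max-level}. A network is \emph{simple} if it has exactly one blob.

The \emph{cluster} of a cut-edge is the set of leaves below it, and $\cC(N)$ is the set of clusters of the cut-edges of $N$. We regard a blob as a simple network by keeping its incident cut-edges and labelling the head of each outgoing edge by its cluster. A link is valid in $N$ exactly when it is valid in its blob.

\begin{definition}[\cite{MIJJM}]
Let $N$ have level at least~1. An \emph{MLLS} of $N$ is obtained by replacing every max-level blob by one of its cards. The set of MLLSs is denoted by $\mlls(N)$. A class of networks is \emph{MLLS-reconstructible} if any two members with the same MLLSs are isomorphic.
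\end{definition}

\subsection{Triangles}

A \emph{triangle} consists of edges $(t,m),(m,s),(t,s)$. We call $t$, $m$ and $s$ its \emph{top}, \emph{middle} and \emph{bottom}. The top is a tree node and the bottom is a reticulation. A \emph{diamond} is a pair of triangles sharing an edge. A link $e$ is \emph{guarded} by a triangle if the triangle does not contain $e$ and its middle is an end of~$e$.

\begin{lemma}\label{lem:triangle}
Let $N$ be a network without diamonds.
\begin{enumerate}[(a)]
\item Each triangle contains two links. Both are valid, and deleting either one contracts the triangle to a single node.
\item A link is invalid if and only if it is guarded.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The links are $(t,s)$ and one of $(t,m),(m,s)$. Deleting either and suppressing its ends leaves one node, incident with the three edges that joined the triangle to the rest of $N$. These edges have distinct outer ends, as there is no diamond.

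(b) A link $(u,r)$ is guarded exactly when one of the new edges $(u^-,u^+)$ and $(r^-,r^+)$ is already an edge of $N$. The only other way to create parallel edges is that $u^-=r^-$ and $u^+=r^+$, which gives a diamond.
\end{proof}

\begin{lemma}\label{lem:sfcard}
\begin{enumerate}[(a)]
\item A stack-free network with a reticulation has a stack-free card.
\item A network with a stack-free card has at most one stack edge and no diamond.
\end{enumerate}
\end{lemma}
\begin{proof}
The degree conditions and acyclicity force a diamond with shared edge $(b,c)$ to have the edges $(v,b),(v,c),(b,c),(b,w),(c,w)$. Here $(c,w)$ is a stack edge, and none of the three links entering $c$ or $w$ is valid. In particular, stack-free networks have no diamond.

(a) Let $u$ be a parent of a highest reticulation. The link from $u$ to this reticulation is valid, or else $u$ is the middle of a triangle and its other outgoing edge is a valid link. Delete a valid link with tail $u$. Neither new edge starts at a reticulation, so the card is stack-free.

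(b) Suppose that the card $N-(u,r)$ is stack-free. Every stack edge of $N$ is incident with $r$, since otherwise it survives. If there were two, $(r^-,r^+)$ would be a stack edge of the card. If there were a diamond, $r$ would be one of its two reticulations, and $(u,r)$ would be invalid.
\end{proof}

We use Lemma~\ref{lem:triangle} without further mention for networks that have a stack-free card.

\subsection{Forks}

A leaf $z$ is \emph{hybrid} if its parent is a reticulation, and \emph{free} otherwise. We call this its \emph{status}. Let $\hat z$ be the parent of $z$ if $z$ is hybrid, and let $\hat z=z$ if $z$ is free. A hybrid leaf $z$ is \emph{stacked} if a stack edge enters $\hat z$.

\begin{definition}
For distinct leaves $x,y$, an \emph{$xy$-fork} is a tree node with children $\hat x$ and $\hat y$.
\end{definition}

According as zero, one or two of the leaves are hybrid, a fork gives a cherry, a reticulated cherry or a 2-reticulated cherry in the terminology of~\cite{MIJJM}. The following facts are immediate.

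\begin{observation}\label{obs:status}
In a stack-free network, every lowest tree node is a fork. In particular, a stack-free network with a tree node has at least two leaves. Moreover, the following hold for a valid link $e$ of any network $N$.
\begin{enumerate}[(a)]
\item A hybrid leaf $z$ that is not stacked is free in $N-e$ if and only if $e$ enters $\hat z$.
\item A stacked leaf is hybrid in $N-e$.
\item If $g$ is an $xy$-fork and $e$ enters neither $\hat x$ nor $\hat y$, then $g$ is an $xy$-fork of $N-e$, and $x,y$ keep their statuses.
\end{enumerate}
\end{observation}

\begin{lemma}\label{lem:spare}
Let $N$ have a stack-free card.
\begin{enumerate}[(a)]
\item If $N$ has an $xy$-fork and a reticulation other than $\hat x,\hat y$, then some valid link enters neither $\hat x$ nor $\hat y$.
\item If $N$ has a stack edge and at least three reticulations, then some valid link enters neither end of the stack edge.
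\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $g$ be the fork. Since there is at most one stack edge, some link $f$ enters a reticulation other than $\hat x,\hat y$. We may assume that $f$ is guarded by a triangle $\Delta$. The middle of $\Delta$ has a reticulation child, so it is neither $\hat x$ nor $\hat y$. Suppose that the bottom is $\hat y$. If $g$ is the top, the middle is $\hat x$. If $g$ is the middle, then $f=(g,\hat x)$. Both are impossible. Likewise the bottom is not $\hat x$, so either link of $\Delta$ will do.

(b) Take a reticulation not on the stack edge. We may assume that both links entering it are guarded. Its child is not a reticulation, so the two triangles have its two parents as middles. Their bottoms are distinct, since a triangle is determined by its bottom. Neither bottom has a reticulation parent, so neither is the head of the stack edge. One of them is not its tail either, and the links entering that bottom are valid.
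\end{proof}

\section{Blob Decomposition}\label{sec:blobs}

We first recover the clusters. For valid networks, the next lemma is a result on blob trees from~\cite{MIJJM}. We need it for a wider class and prove it differently.

\begin{lemma}\label{lem:clusters}
If $N$ has a reticulation and no diamond, then $\cC(N)=\bigcap_{M\in\cD(N)}\cC(M)$.
\end{lemma}
\begin{proof}
Each cut-edge of $N$ gives a cut-edge with the same cluster in every card. Contracting a triangle creates no cut-edge, so we are done if $N$ has a triangle. Otherwise all links are valid. Let $e_1=(u_1,r)$ and $e_2=(u_2,r)$ enter a highest reticulation $r$, and suppose that $A\notin\cC(N)$ is a cluster of both $N-e_1$ and $N-e_2$.

For a set $S$ of nodes, let $d(S)$ count the edges of $N$ with exactly one end in $S$. Since $A\notin\cC(N)$,
\begin{equation}\label{eq:cut}
d(S)\geq2\quad\text{whenever $S$ avoids the root and $S\cap X=A$.}
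\end{equation}
For $i=1,2$ there is such a set $S_i$ that is crossed by only one edge $f_i$ other than $e_i$. Every node is reachable from the root without using $e_i$. Hence $f_i$ enters $S_i$, and all of $S_i$ is reachable from its head. By~\eqref{eq:cut}, $e_i$ also crosses $S_i$. The submodular inequality
\[d(S_1\cap S_2)+d(S_1\cup S_2)\leq d(S_1)+d(S_2)=4\]
and~\eqref{eq:cut} now give $d(S_1\cap S_2)=d(S_1\cup S_2)=2$.

Fix a leaf $z$ below $r$. If $r\in S_i$, then no edge leaves $S_i$, so $z\in A$. If $r\notin S_i$, then $u_i\in S_i$. A path from $r$ into $S_i$ would use $f_i$ and yield a directed cycle through $u_i$, so $z\notin A$. Thus $r$ lies in both sets or in neither.

If $r$ lies in both, the edges crossing $S=S_1\cap S_2$ are $e_1$ and $e_2$. Then $d(S\setminus\{r\})=1$, contrary to~\eqref{eq:cut}. If $r$ lies in neither, $e_1$ and $e_2$ both leave $S_1\cup S_2$. Then no edge enters this set, which is impossible.
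\end{proof}

If two cut-edges of a network have the same cluster, one lies below the other. The blob entered by the upper one then has a single outgoing edge, and so contains a reticulation. This gives the following.

\begin{observation}\label{obs:cut}
A cut-edge is determined by its cluster and the number of reticulations below it. If every blob has at least two outgoing edges, as in a stack-free network, it is determined by its cluster alone.
\end{observation}

Suppose that every blob of $N$ has at least two outgoing edges. For $A\in\cC(N)$ with $|A|\geq2$, let $B_A$ be the blob entered by the cut-edge with cluster $A$. These blobs, regarded as networks, determine $N$. Put $\cP_A=\cD(B_A)$ if $B_A$ is max-level, and $\cP_A=\{B_A\}$ otherwise. For a second network $N'$ we write $B'_A$ and $\cP'_A$.

\begin{theorem}\label{thm:pieces}
Let $N$ be stack-free of level at least~2, and let $N'$ be any network with $\mlls(N')=\mlls(N)$. Then every blob of $N'$ has at least two outgoing edges, $\cC(N')=\cC(N)$, and $\cP'_A=\cP_A$ for all $A\in\cC(N)$ with $|A|\geq2$.
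\end{theorem}
\begin{proof}
Let $\cM$ be the common set of MLLSs. Applying Lemma~\ref{lem:sfcard}(a) to the max-level blobs of $N$ gives a stack-free $M_0\in\cM$. It has a reticulation, so $N'$ has level at least~2. Hence each blob of $N'$ is stack-free or has a stack-free card with a reticulation. It therefore has at least two outgoing edges and no diamond.

Let $A\notin\cC(N')$. By Lemma~\ref{lem:clusters}, we can choose for each max-level blob of $N'$ a card that does not create the cluster $A$. The resulting MLLS does not have this cluster. Thus $\cC(N')=\bigcap_{M\in\cM}\cC(M)$, and the same holds for $N$.

An MLLS can have several cut-edges with a given cluster $A\in\cC(N)$. The number of reticulations below the one inherited from $N$ is the same in all MLLSs, as each max-level blob loses exactly one reticulation. The same is true for the one inherited from $N'$. In $M_0$ these two edges coincide, so the two numbers are equal. By Observation~\ref{obs:cut}, the two edges coincide in every member of $\cM$. Cutting all members of $\cM$ at the inherited edges therefore yields both the sets $\cP_A$ and the sets $\cP'_A$.
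\end{proof}

\section{Leaf Pair Analysis}\label{sec:pairs}

Throughout this section, $N$ is a simple stack-free network with $k\geq2$ reticulations, and $N'$ is a simple network with $\cD(N')=\cD(N)$. Then $N'$ has $k$ reticulations and a stack-free card, so Lemmas~\ref{lem:triangle} and~\ref{lem:spare} apply to both networks.

\begin{definition}
A simple stack-free network, or a blob regarded as one, is \emph{exceptional} if it has exactly two reticulations and exactly two leaves.
\end{definition}

Fix an $xy$-fork $g$ of $N$. If both leaves were free, $g$ would be a blob by itself. So we may assume that $y$ is hybrid. Let $q=\hat y$, and let $b$ be the parent of $q$ other than $g$. If $x$ is hybrid too, let $p=\hat x$, and let $a$ be the parent of $p$ other than $g$. In that case $a$ and $b$ cannot both equal $g^-$, and we name the leaves so that $a\neq g^-$.

\begin{lemma}\label{lem:cards}
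The cards of $N$ have the following properties.
\begin{enumerate}[(a)]
\item The link $(g,q)$ is valid, and $y$ is free in $C_y=N-(g,q)$.
\item Either some card has $y$ free and has an $xy$-fork, or the parent of $y$ is the middle of a triangle in every card with $y$ free.
\item Every card in which $x,y$ have the same statuses as in $N$ has an $xy$-fork. If $x$ is free in $N$, no card has both leaves hybrid. If $x$ is hybrid in $N$, no card has both leaves free.
\item If $x$ is hybrid and $k=2$, then $(a,p)$ is valid.
\item Some card has $y$ hybrid. In particular, $|\cD(N)|\geq2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A triangle guarding $(g,q)$ would have middle $g$, bottom $p$ and top $a=g^-$.

(b) If $(b,q)$ is valid, then $y$ is free and $g$ is an $xy$-fork in $N-(b,q)$. Otherwise $C_y$ is the only card with $y$ free, and $(b,q)$ is guarded by a triangle with middle $b$. This triangle contains neither $g$ nor $q$, so it survives in $C_y$, where $b$ is the parent of $y$.

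(c) This follows from Observation~\ref{obs:status}(a) and~(c).

(d) A triangle guarding $(a,p)$ would have middle $a$ and bottom $q$, hence top $g$. But $a$ is not a child of $g$.

(e) Use (d) if $x$ is hybrid and $k=2$, and Lemma~\ref{lem:spare}(a) otherwise.
\end{proof}

\begin{lemma}\label{lem:unstacked}
Neither $x$ nor $y$ is stacked in $N'$.
\end{lemma}
\begin{proof}
A leaf that is free in some card is not stacked in $N'$. This settles $y$, and we may assume that $x$ is hybrid in every card. By Lemma~\ref{lem:cards}(c) and~(e), $x$ is hybrid in $N$. Both $(g,p)$ and $(a,p)$ are then guarded, so $k\geq3$ by Lemma~\ref{lem:cards}(d). Also $g^-$ and $a^-$ are tops of triangles, hence tree nodes. It follows that $x$ is stacked in no card. If $x$ were stacked in $N'$, it would remain stacked in the card given by Lemma~\ref{lem:spare}(b).
\end{proof}

\begin{theorem}\label{thm:fork}
Suppose that $N$ is not exceptional, and that $x$ is free in $N$ or $k\geq3$. Then $N'$ has an $xy$-fork, and $x,y$ have the same statuses in $N'$ as in $N$.
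\end{theorem}
\begin{proof}
By Lemma~\ref{lem:spare}(a), $N$ has a card $M$ in which $g$ is an $xy$-fork and the statuses are unchanged. Let $P$ be the path in $M$ from $x$ up to $g$ and down to $y$. We obtain $N'$ from $M$ by subdividing two distinct edges with nodes $u,r$ and adding the link $e=(u,r)$. In this way $g$, $q$ and, if it is defined, $p$ are also nodes of $N'$.

By Lemma~\ref{lem:unstacked} and acyclicity, $r$ does not subdivide an edge incident with $p$ or $q$. So $r$ lies on $P$ only if $x$ is free in $N$ and $r$ subdivides $(g,x)$. If neither $u$ nor $r$ lies on $P$, we are done. Five cases remain. Note that if $u$ is the parent of a leaf, it remains so in every card $N'-f$ with $f\neq e$.

\medskip\noindent\emph{Case 1: $r$ subdivides $(g,x)$, and $u$ does not subdivide $(q,y)$.}
Both leaves are hybrid in $N'$, and $g$ or $u$ is an $xy$-fork. If $k\geq3$, Lemma~\ref{lem:spare}(a) gives a card with both leaves hybrid, contrary to Lemma~\ref{lem:cards}(c).

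So $k=2$. No card of $N'$ has both leaves free. Hence $(b,q)$ is guarded in $N$, by a triangle $t,b,s$ say, and $x$ is hybrid in $C_y$. The parent of $g$ in $N$ is thus a reticulation, which must be $s$. The nodes $t,b,s,g,q$ form the blob of $N$, and its only outgoing edges lead to $x$ and $y$. So $N$ is exceptional, a contradiction.

\medskip\noindent\emph{Case 2: $r$ subdivides $(g,x)$, and $u$ subdivides $(q,y)$.}
Here $M$ is the only card with $y$ hybrid. The link $(g,q)$ is not guarded in $N'$. In $N'-(g,q)$, the leaf $y$ is free, $x$ is hybrid, and $u$ is an $xy$-fork. As a card of $N$ this must be $C_y$, since deleting $(b,q)$ leaves $x$ free. Thus, in $N$, the parent $s$ of $g$ is a reticulation, and $b$ is a parent of $s$. Let $c$ be the other parent of $s$.

We now work in $N$. The link $(b,s)$ is valid, since a triangle guarding it would have middle $b$, bottom $q$ and top $g$. So $N-(b,s)\cong M$. In this card, the grandparent of $x$ is the tree node $c$, and the parents of $q$ are $g$ and $b^-$.

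Suppose that $(c,s)$ is guarded. The triangle has middle $c$, and its bottom is neither $s$ nor $q$. Contracting it gives a card with $y$ hybrid in which the grandparent of $x$ is the reticulation $s$. This card is not $M$, a contradiction.

So $(c,s)$ is valid, and $N-(c,s)\cong N-(b,s)$. In $N-(c,s)$, the parent of $g$ is also a parent of $q$. For this to hold in $N-(b,s)$ we need $c=b^-$. Then $c,b,s,g,q$ form the blob of $N$, and again $N$ is exceptional.

\medskip\noindent\emph{Case 3: $r$ is not on $P$, and $u$ subdivides $(p,x)$.}
The only card with $x$ hybrid is $M$. But $C_y$ has $x$ hybrid and $y$ free, a contradiction.

\medskip\noindent\emph{Case 4: $r$ is not on $P$, and $u$ subdivides $(q,y)$.}
We claim that no card with $y$ free has an $xy$-fork. Such a card is $N'-f$ with $f\neq e$, and the fork would be $u$. The child of $u$ other than $y$ is either $r$ or the child of $r$ in $N'$, and so is neither $x$ nor $p$. On the other hand, the node $\hat x$ of this card is $x$, $p$ or the parent of $g$ in $N'$, and the last of these lies above $u$. This proves the claim.

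Suppose that $x$ is hybrid in $N$. All cards but $M$ have $y$ free, so $x$ is hybrid in every card by Lemma~\ref{lem:cards}(c). Hence $(g,p)$ is guarded in $N$, by the triangle $b,g,q$. Contracting this triangle gives a card that contradicts the claim.

So $x$ is free in $N$. By the claim and Lemma~\ref{lem:cards}(b), $u$ is the middle of a triangle in every card $N'-f$ with $f\neq e$. Let $b'$ be the parent of $q$ in $N'$ other than $g$. The link $(g,q)$ is not guarded in $N'$, and deleting it makes $b'$ the parent of $u$. Therefore $(b',r)$ is a link of $N'$. A triangle guarding this link cannot have middle $r$, because the other child of $u$ is a leaf. It cannot have middle $b'$, because $b'$ is not a child of $g$. So $(b',r)$ is valid. In $N'-(b',r)$, the parent of $u$ is the reticulation $q$, so $u$ is not the middle of a triangle. This is a contradiction.

\medskip\noindent\emph{Case 5: $r$ is not on $P$, and $u$ subdivides an outgoing edge of $g$.}
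The statuses in $N'$ are as required. Suppose that $N'$ has no $xy$-fork, so that no parent of $q$ is a parent of $\hat x$. Deleting a link entering $q$ then changes neither $\hat x$ nor its parents, and creates no $xy$-fork. By Lemma~\ref{lem:cards}(b), the parent of $y$ is the middle of a triangle in every card with $y$ free.

Let $w\in\{g,u\}$ be the parent of $q$ on the subdivided path. The other parent $b'$ of $q$ is a tree node different from $g$ and $u$. Suppose that $(b',q)$ is valid. Then $w$ is the parent of $y$ in $N'-(b',q)$. If $w=g$, its other child is the tree node $u$. If $w=u$, its other child is $r$, which is not a child of $g$. In neither case is $w$ the middle of a triangle.

So $(b',q)$ is guarded by a triangle with middle $b'$ and bottom $s\neq q$. We have $s\neq\hat x$, since $b'$ is not an $xy$-fork. Also $s$ is not a parent of $\hat x$, since $x$ is not stacked. Contracting the triangle therefore preserves both statuses and creates no $xy$-fork. This contradicts Lemma~\ref{lem:cards}(c).
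\end{proof}

\section{Reconstructibility of Stack-Free Networks}\label{sec:main}

\subsection{A single blob}

The next lemma is a form of the classical fact that automorphism groups of binary rooted graphs are 2-groups. A similar fact underlies Luks's isomorphism test for trivalent graphs~\cite{Luks}.

\begin{lemma}\label{lem:three}
Let $L$ be a finite directed acyclic graph with one source, in which each node has at most two children. No automorphism of $L$ has an orbit of size three.
\end{lemma}
\begin{proof}
Suppose that $\sigma$ has such an orbit, and has order $2^im$ with $m$ odd. Then $\tau=\sigma^{2^i}$ has odd order and is not the identity. But $\tau$ fixes the source. Whenever it fixes a node, it fixes the children of that node, since it cannot swap them. So $\tau$ is the identity, a contradiction.
\end{proof}

\begin{theorem}\label{thm:simple}
Let $N$ be a simple stack-free network with $k\geq2$ reticulations that is not exceptional. If $N'$ is simple and $\cD(N')=\cD(N)$, then $N'\cong N$.
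\end{theorem}
\begin{proof}
We use the notation of Section~\ref{sec:pairs}, with primes for the corresponding nodes of $N'$.

Suppose first that $x$ is free. By Theorem~\ref{thm:fork}, $N'$ has an $xy$-fork $g'$ with $x$ free and $y$ hybrid, and we finish as in~\cite{MIJJM}. We have $b\neq g^-$, since otherwise $b,g,q$ would form a level-1 blob. So $x$ and $y$ have different parents in $C_y$. This card arises from $N'$ by deleting a link entering $q'$. The link must be $(g',q')$, since deleting the other gives $x$ and $y$ the same parent. Hence both networks are obtained from $C_y$ by subdividing the edges entering $x$ and $y$, and adding an edge from the first new node to the second.

From now on, let $x$ be hybrid. We may assume that $N'$ has an $xy$-fork with both leaves hybrid. For $k\geq3$ this is Theorem~\ref{thm:fork}. For $k=2$, each card has exactly one hybrid leaf, namely $x$ or $y$, and both occur by Lemma~\ref{lem:cards}. If $N'$ had a stack edge, then, being simple with two reticulations, it would have a stacked leaf, which would be hybrid in every card. So $N'$ is stack-free and has a fork. If a leaf of this fork is free, the previous paragraph applies with $N$ and $N'$ exchanged. Otherwise its two leaves are the leaves that are hybrid in some card, namely $x$ and $y$.

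We now drop the convention $a\neq g^-$. Say that the \emph{type} of $N$ is a \emph{square} if $a=b$, a \emph{triangle at $x$} if $a=g^-$, a \emph{triangle at $y$} if $b=g^-$, and \emph{open} otherwise. These four types are mutually exclusive. The fork is unique except in a square, where $g$ and $a$ have the same role. Since $x$ and $y$ are not stacked in $N'$, the next paragraph applies to $N'$ as well.

Deleting a link whose tail is not $g$ leaves $g$ an $xy$-fork. The link $(g,p)$ is valid exactly when $b\neq g^-$. In that case $C_x=N-(g,p)$ has an $xy$-fork exactly when $a\in\{b,g^-\}$. The symmetric statements hold for $C_y$. So the type is open if and only if some card has no $xy$-fork. Consequently both networks are open, or neither is.

\medskip\noindent\emph{Both networks are open.}
Then $C_x$ is the only card with $x$ free and no $xy$-fork, and similarly for $C_y$. Thus $C_x\cong C'_x$ and $C_y\cong C'_y$.

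Form a graph $L$ from $N$ by removing $p,q,x,y$, renaming $g$ as $\gamma$, and giving $a$ and $b$ new children $\alpha$ and $\beta$, respectively. Form $L'$ from $N'$ in the same way. It suffices to find an isomorphism $L\to L'$ that fixes $X\setminus\{x,y\}$ pointwise and sends $(\alpha,\beta,\gamma)$ to $(\alpha',\beta',\gamma')$.

The card $C_x$ arises from $L$ by renaming $\alpha$ as $x$, identifying $\beta$ with $\gamma$, and attaching $y$ below the identified node. So an isomorphism $C_x\to C'_x$ lifts to an isomorphism $\varphi\colon L\to L'$ with $\varphi(\alpha)=\alpha'$ and $\varphi(\{\beta,\gamma\})=\{\beta',\gamma'\}$. Likewise $C_y\cong C'_y$ gives $\psi\colon L\to L'$ with $\psi(\beta)=\beta'$ and $\psi(\{\alpha,\gamma\})=\{\alpha',\gamma'\}$. Both maps fix $X\setminus\{x,y\}$ pointwise. If neither is the map we want, then
\[
\varphi\colon(\alpha,\beta,\gamma)\mapsto(\alpha',\gamma',\beta'),\qquad
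\psi\colon(\alpha,\beta,\gamma)\mapsto(\gamma',\beta',\alpha').
\]
The automorphism $\psi^{-1}\varphi$ of $L$ then acts as $\alpha\mapsto\gamma\mapsto\beta\mapsto\alpha$, contrary to Lemma~\ref{lem:three}.

\medskip\noindent\emph{Neither network is open.}
We first show that the types agree. If $k\geq3$, some card has both leaves hybrid, by Lemma~\ref{lem:spare}(a). It arises from each network by deleting a link that enters neither $\hat x$ nor $\hat y$. Such a deletion preserves a square, a triangle at $x$ and a triangle at $y$. So the types agree.

Suppose that $k=2$ and the types differ. Both networks are stack-free, so by symmetry we may assume that $N$ has a triangle at $y$. By Lemma~\ref{lem:cards}(d), $N-(a,p)$ is a card. In it, the parent and the grandparent of $x$ are the two parents of $\hat y$. This card arises from $N'$ by deleting a link entering $p'$. If $N'$ has a square, this forces $g'$ and $a'$ to have a common parent. If $N'$ has a triangle at $x$, it forces $b'$ to be the parent of $a'$. In either case $g',a',p',q'$ and the parent of $a'$ form the blob of $N'$. Then $X=\{x,y\}$ and $N$ is exceptional, a contradiction.

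It remains to recover the network from its type. For a triangle at $y$, take the card with $y$ free. Subdivide the edge entering the parent of $y$ and the edge entering $y$, and join the first new node to the second. A triangle at $x$ is symmetric. For a square, take any card with $x$ free. Subdivide the edge entering $\hat y$ that does not come from the parent of $x$, subdivide the edge entering $x$, and join the first new node to the second. Each rule returns both $N$ and $N'$.
\end{proof}

\begin{lemma}\label{lem:five}
There are exactly five exceptional networks on $\{x,y\}$. They all have the same cards, and exactly one of them is valid.
\end{lemma}
\begin{proof}
There are two networks on $\{x,y\}$ with one reticulation. Each consists of a triangle with one free and one hybrid leaf. By Lemma~\ref{lem:cards}(e), both are cards of every exceptional network.

Let $N$ be exceptional, with fork $g$. If $x$ is free, then $N$ is determined by $C_y$, which is the triangle with $y$ free. In this network $(b,q)$ is guarded. Exchanging the leaves gives a second network.

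Now let both leaves be hybrid. There are three tree nodes. If $a=b$, the third is the parent of $g$ and $a$. This network has no triangle, so it is valid. If $a\neq b$, then one of $a,b$ is the parent of $g$ and a child of the other. This gives two more networks, in each of which a link leaving $g$ is guarded.
\end{proof}

\subsection{Several blobs}

\begin{theorem}\label{thm:main}
Let $N$ be a stack-free network of level $k\geq2$.
\begin{enumerate}[(a)]
\item If $k\geq3$, then every network $N'$ with $\mlls(N')=\mlls(N)$ is isomorphic to $N$.
\item If $k=2$, then $N$ is determined by its MLLSs among stack-free networks if and only if it has no exceptional blob.
\item If $k=2$, then $N$ is determined by its MLLSs among all networks if and only if it has no exceptional blob and no level-1 blob.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\mlls(N')=\mlls(N)$, and apply Theorem~\ref{thm:pieces}. If $B_A$ is max-level, then $|\cP_A|\geq2$ by Lemma~\ref{lem:cards}(e). So $B'_A$ is max-level and has the same cards. In particular, $N'$ has level $k$. By Theorem~\ref{thm:simple}, $B'_A\cong B_A$ unless $B_A$ is exceptional.

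If neither $B_A$ nor $B'_A$ is max-level, they are isomorphic. Finally, suppose that only $B'_A$ is max-level. Its sole card is then the stack-free network $B_A$. By Lemma~\ref{lem:cards}(e), $B'_A$ has a stack edge. If $k\geq3$, Lemma~\ref{lem:spare}(b) would give a card with a stack edge. So this case requires that $k=2$, that $B_A$ has level~1, and that $N'$ is not stack-free. This proves (a) and the sufficiency in (b) and (c).

For necessity, let $k=2$. By Lemma~\ref{lem:five}, replacing an exceptional blob by a different one does not change the MLLSs. Next suppose that $N$ has a level-1 blob, whose reticulation has parents $v,w$ and child $c$. Replace this reticulation by nodes $t,m,s$ with edges
\[(v,t),\ (w,m),\ (t,m),\ (t,s),\ (m,s),\ (s,c).\]
The new blob has level~2. The link $(w,m)$ is invalid, and deleting either of the other two links restores the old blob. So the new network has the same MLLSs as $N$.
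\end{proof}

\begin{corollary}\label{cor:valid}
The class of valid networks of level at least~2 is MLLS-reconstructible.
\end{corollary}
\begin{proof}
Valid networks are stack-free. By the preceding proof, two such networks with the same MLLSs can differ only where both have an exceptional blob. By Lemma~\ref{lem:five}, only one exceptional blob is valid.
\end{proof}

For a stack-free network, the MLLSs are the lower-level subnetworks with the most edges~\cite{MIJJM}. So valid networks of level $k\geq2$ and stack-free networks of level $k\geq3$ are also level-reconstructible in the sense of~\cite{MIJJM}. If only one edge is deleted in the whole network, no condition on the level is needed.

\begin{theorem}\label{thm:deck}
A stack-free network $N$ with at least two reticulations is determined by $\cD(N)$ among all networks, unless it has exactly two reticulations and they lie in an exceptional blob.
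\end{theorem}
\begin{proof}
Let $\cD(N')=\cD(N)$. By Lemmas~\ref{lem:sfcard} and~\ref{lem:clusters}, $N'$ has a stack-free card and no diamond, and $\cC(N')=\cC(N)$. Each blob of $N'$ is stack-free or has a stack-free card. A blob with only one outgoing edge would therefore have a single edge as a card, whereas every card has at least two edges. So the blobs $B'_A$ are defined.

For $A\in\cC(N)$ with $|A|\geq2$ and a card $M=N-e$, let $B_A(M)$ be the blob of $M$ entered by the lowest cut-edge with cluster $A$. If $e$ lies outside $B_A$, then $B_A(M)=B_A$. Otherwise $B_A(M)$ is part of $B_A-e$ and has lower level than $B_A$. Let $m_A$ be the largest level of $B_A(M)$ over all cards.

Every blob of positive level contains a valid link, by Lemma~\ref{lem:triangle}. Hence $\sum_Am_A$ equals the number of reticulations of $N$ exactly when $N$ has at least two blobs of positive level. In that case $B_A$ is any $B_A(M)$ of level $m_A$. All of this holds for $N'$ too. So either $N'\cong N$, or each network has exactly one blob of positive level. In the latter case the cards are the MLLSs, and Theorem~\ref{thm:main} applies.
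\end{proof}

\subsection{Networks with stacks}

No lower bound on the level can replace the hypothesis that $N$ is stack-free in Theorem~\ref{thm:main}. A network is \emph{orchard}~\cite{ESS,JM} if it can be reduced to a single edge by repeatedly removing a leaf of a cherry or deleting the link leaving the fork of a reticulated cherry, suppressing nodes of indegree and outdegree~1 after each step.

\begin{theorem}\label{thm:orchard}
For every $k\geq2$ there are two non-isomorphic level-$k$ orchard networks on four leaves with the same number of reticulations and the same non-empty set of MLLSs.
\end{theorem}
\begin{proof}
For $j\geq1$, let $O_j(x,y)$ consist of a root with child $s_0$, the paths
\[s_0\to s_1\to\dots\to s_j\to x,\qquad r_1\to\dots\to r_j\to y,\]
and the links $(s_0,r_1)$ and $(s_i,r_i)$ for $1\leq i\leq j$. This network is simple and has level $j$. For $j\geq2$, deleting any link gives $O_{j-1}(x,y)$. Deleting $(s_j,r_j),\dots,(s_1,r_1)$ in turn reduces it to a cherry, and each of these links leaves a fork when it is deleted.

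Join $O_k(x,y)$ and $O_{k-1}(z,w)$ below a new tree node to obtain one network. Join $O_{k-1}(x,y)$ and $O_k(z,w)$ to obtain the other. Both are orchard, and they are not isomorphic. The only MLLS of each is the join of $O_{k-1}(x,y)$ and $O_{k-1}(z,w)$.
\end{proof}

\section{Reconstruction Algorithm for Stack-Free Networks}\label{sec:alg}

The following algorithm takes the set $\cM=\mlls(N)$ as input.
\begin{enumerate}
\item Compute $\cC=\bigcap_{M\in\cM}\cC(M)$, and find a stack-free $M_0\in\cM$.
\item For each $A\in\cC$, count the reticulations below the cut-edge of $M_0$ with cluster $A$. In each $M\in\cM$, mark the cut-edge with this cluster and this count. Cut at the marked edges to obtain the sets $\cP_A$.
\item If $\cP_A$ has one member, take it as $B_A$. Otherwise choose a member and try every way of subdividing two edges and joining the new nodes. Take as $B_A$ a resulting simple network whose set of cards is $\cP_A$, choosing a valid one if possible.
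\item Join the blobs $B_A$ according to their leaf labels.
\end{enumerate}

\begin{theorem}
Let $N$ have level at least~2. Suppose that $N$ is valid, or that it is stack-free and has no exceptional max-level blob. Then the algorithm returns $N$ in time polynomial in the size of its input.
\end{theorem}
\begin{proof}
Steps 1 and 2 are correct by the proof of Theorem~\ref{thm:pieces}. By Lemma~\ref{lem:cards}(e), Step~3 recognizes the max-level blobs. The true blob is among the candidates, and it is selected by Theorem~\ref{thm:simple} and Lemma~\ref{lem:five}. A card with $m$ edges gives $O(m^2)$ candidates, each with $O(m)$ cards. So polynomially many isomorphism tests suffice. Edge directions and leaf labels can be encoded by gadgets of bounded degree, and isomorphism of graphs of bounded degree can be tested in polynomial time~\cite{Luks}.
\end{proof}

\section{Conclusion and Outlook}

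We have determined which stack-free networks of level at least~2 are encoded by their MLLSs. This settles the conjecture of Murakami et al.\ on valid networks for these levels. We have also shown that the corresponding statement for all binary networks is false at every such level.

We have not characterized the reconstructible networks that contain stacks. The examples in Theorem~\ref{thm:orchard} are distinguished by their cards, so Theorem~\ref{thm:deck} may yet hold for all networks without diamonds that have sufficiently many reticulations. Our method does not reach this, since such a network need not have a fork. For instance, matching the leaves of a tree to those of a reversed tree gives a network with a single leaf, and its cards are subtanglegrams with one matching edge fewer. As far as we know, the reconstruction of tanglegrams is open even when the cards are counted with multiplicity. Clifton et al.~\cite{CCL} solved the case in which one tree is a caterpillar.

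Finally, three suitably chosen MLLSs determine a level-$k$ tree-child network when the number of level-$k$ blobs is known~\cite{MIJJM}. Our proofs use the absence of certain cards as well as the presence of others. It would be interesting to know whether a bounded number of MLLSs suffices for stack-free networks.

\end{document}
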